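\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\U}{\mathsf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\yo}{\mathsf y}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cs}{\mathrm C^*}
\newcommand{\Hs}{\mathrm H^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\FPdim}{FPdim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
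\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defnalpha}[thmalpha]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}

\title{Unitary Yoneda for higher Hilbert spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferrer, Hungar, Penneys, and Wesley proved a Unitary Yoneda Lemma for 3-Hilbert spaces, and conjectured that 3-Hilbert spaces form a 4-Hilbert space, a notion they left undefined.
We extend the definition by unitary duals and spherical weights to finite $n$-Hilbert spaces for every $n$, and we prove that $n$-Hilbert spaces form an $(n+1)$-Hilbert space.
For $n=3$, the resulting weights and adjoints are the conjectured ones.
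In every dimension, we prove that the Yoneda embedding is an isometric equivalence, and we obtain an isometric folding trick and a Parseval identity.
We also show that spherical weights always exist, and we classify them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher Hilbert spaces are the expected values of fully extended unitary topological quantum field theories.
The first two cases are Baez's 2-Hilbert spaces \cite{Bae97} and the 3-Hilbert spaces of \cite{CFH}.
In \cite{FHPW}, orthonormal bases were used to make the functors between two 3-Hilbert spaces into a 3-Hilbert space, and to prove that the Yoneda embedding is an isometric equivalence.
That article conjectures that these structures make $3\Hilb$ a 4-Hilbert space.
It also points out that a precise statement needs a theory of unitary duals, and one of completeness, one categorical level higher.

In this article, we develop both theories in every dimension.
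We prove the Unitary Yoneda Lemma for all $n$, and we prove the conjecture for the resulting notion of 4-Hilbert space.

Recall that a 3-Hilbert space is a complete finite $\Cs$-2-category with unitary duals and with weights on the algebras $\End(1_x)$, such that the two ways of closing a 1-morphism into a loop have equal weight.
To generalize this, we start from a \emph{unitary $n$-category}, which is a finite $\Cs$-$n$-category with adjoints (Definition \ref{defn:unitary}).
Write $Z(x)$ for the $\Cs$-algebra of top-level endomorphisms of the iterated identity of a cell $x$.
The role of a unitary dual of $f\colon a\to b$ is played by a \emph{calibration}, a faithful positive $Z(a)$-linear map $L_f\colon Z(f)\to Z(a)$.
One may picture $L_f$ as closing $f$ into a sphere with $a$ outside.
We show in \S\ref{sec:cal} that $L_f$ canonically determines a second map $R_f\colon Z(f)\to Z(b)$, which has $b$ outside.

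\begin{defnalpha}[\ref{defn:Hilb}]\label{defn:A}
Let $n\geq2$.
An \emph{$(n+1)$-Hilbert space} is a complete unitary $n$-category with a \emph{spherical weight}.
This is a maximal collection of \emph{admissible} pairs $(x,\Psi_x)$, with $\Psi_x$ a faithful positive functional on $Z(x)$, such that every object occurs, and every 1-morphism $f\colon a\to b$ between admissible pairs has a calibration with
\[
\Psi_a\circ L_f=\Psi_b\circ R_f .
\]
\end{defnalpha}

For $n=2$, this recovers the 3-Hilbert spaces of \cite{CFH}.
Our first result is that sphericality is never obstructed.

\begin{thmalpha}[\ref{thm:weights}, \ref{prop:mates}]\label{thm:B}
Every complete unitary $n$-category has a spherical weight.
It is unique for even $n$, and unique up to one positive scalar per component for odd $n$.
The hom categories of an $(n+1)$-Hilbert space are $n$-Hilbert spaces, and passing to mates is isometric.
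\end{thmalpha}

\begin{thmalpha}[\ref{thm:self}, \ref{thm:ONB}, \ref{thm:conj}]\label{thm:C}
For every $n\geq 2$, the $(n+1)$-Hilbert spaces are the admissible objects of an $(n+2)$-Hilbert space $(n+1)\Hilb$.
The induced weights on $\Hom(\fX\to\fY)$ are
\[
\Psi_F(z)=\sum_{b\in\pi_0\fX}\frac{d_b}{D(\Omega_b)}\,\Psi_{F(b)}(z_b),
\qquad\text{where}\qquad
D(\fX)=\sum_{b\in\pi_0\fX}\frac{d_b^2}{D(\Omega_b)} .
\]
In particular, $3\Hilb$ with the weights and unitary 2-adjoints of \cite{FHPW} is a 4-Hilbert space.
\end{thmalpha}

Here $d_b=\Psi_b(1)$, $\Omega_b=\fX(b\to b)$, and the recursion starts from $D(H)=\dim H$ for a Hilbert space $H$.
By Theorem \ref{thm:B}, the weights of \cite{FHPW} are the only ones with this property, up to a global scalar.
The next two results extend the two structural theorems of \cite{FHPW} from $n=2$ to all $n\geq2$.

\begin{thmalpha}[Unitary Yoneda]\label{thm:D}
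For every $(n+1)$-Hilbert space $\fX$, the Yoneda embedding is an isometric equivalence $\fX\cong^\dag\Hom(\fX^\op\to n\Hilb)$.
\end{thmalpha}

\begin{thmalpha}[Folding trick]\label{thm:E}
For $(n+1)$-Hilbert spaces $\fX,\fY$, the unitary Deligne product exists, and $y\boxtimes x\mapsto\ket y\bra x$ is an isometric equivalence $\fY\boxtimes\fX^\op\cong^\dag\Hom(\fX\to\fY)$.
\end{thmalpha}

The precise statements, which specify the effect on weights, are Theorems \ref{thm:yoneda} and \ref{thm:folding}.
The proofs have two independent parts.
In \S\ref{sec:presheaves}, we prove that presheaves on a complete unitary $n$-category are representable, with no mention of weights.
In \S\ref{sec:toolbox}, we construct and classify the weights.
Applying the second part to the category of all complete unitary $n$-categories then gives the theorems above.

\begin{rem}
Wesley \cite{Wes26} has proposed complete finite unitary disk-like $n$-categories as a definition of $(n+1)$-Hilbert spaces.
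He verified the proposal for $n=1,2$, and equipped disk-like functor categories with sphere traces.
Another inductive definition, by $O(n)$-fixed points, is outlined in \cite{FMPS}.
Kong and Zheng \cite{KZ} define unitary $n$-categories by $*$-condensation completion; our concern here is the additional metric structure.

The argument of \S\ref{sec:presheaves} is a unitary and unital counterpart of the condensation theory of \cite{GJF,JF22}, and of the non-unitary results of \cite{DR18} for 2-categories and \cite{Dec23a,Dec23b} for fusion 2-categories.
Calibrations generalize the left inverses of \cite{LR97}, and the case $n=2$ of Theorem \ref{thm:B} is known \cite{GL19,Pen20,CFH}.
The recursion for $D$ appears as a normalization in the state sums of \cite{DR18,Wal21}, where a spherical structure is part of the input.
\end{rem}

\medskip\noindent\textbf{Applications.}
For objects $x,y$ of a connected $(n+1)$-Hilbert space, we obtain the Parseval identity $D(\fX(x\to y))=d_xd_y/D(\fX)$.
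For $n=3$, it gives a Morita formula for the global dimensions of unitary fusion 2-categories (Corollary \ref{cor:morita}).

\medskip\noindent\textbf{What remains open.}
Since \cite{FHPW} does not define 4-Hilbert spaces, the conjecture is settled relative to Definition \ref{defn:A}.
We do not construct the coherent $O(3)$-dagger structure also anticipated there.
Nor do we compare our definition with those of \cite{Wes26,FMPS} for $n\geq3$.

\section{Background on unitary \texorpdfstring{$n$}{n}-categories}

\subsection{\texorpdfstring{$\Cs$-$n$}{C*-n}-categories}
Let $\cV_1$ be the $(2,1)$-category of $\Cs$-categories, $\dag$-functors, and unitary natural isomorphisms.
It is presentably symmetric monoidal under the maximal tensor product \cite{Del12,Bun19}.
Let $\cV_{n+1}$ be the $\infty$-category of $\cV_n$-enriched categories \cite{GH15}, which is again presentably symmetric monoidal.
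A \emph{$\Cs$-$n$-category} is an object of $\cV_n$, and $\Hom(\fX\to\fY)$ denotes the internal hom.
Thus all functors are $\dag$-functors and all top-level coherence cells are unitary.
For $n=2$, we use the usual bicategorical description \cite{CP22}.
We enlarge the universe when necessary.

For $n\geq3$, adjunctions and monads are taken in the underlying $(\infty,2)$-category.
Adjoints there can be detected in the homotopy 2-category \cite{RV16}.
For $n=2$, units and counits are arbitrary 2-morphisms.

\begin{nota}
We compose 1-morphisms from right to left by juxtaposition, and we write $\circ$ for vertical composition.
The category $\fX^\op$ reverses only 1-morphisms.
The right adjoint of $f\colon a\to b$ is $f^*$, with unit $\eta_f\colon1_a\Rightarrow f^*f$ and counit $\eps_f\colon ff^*\Rightarrow1_b$.

For an object $x$, set $\Omega_x:=\fX(x\to x)$.
Set $Z(x):=\End(x)$ if $n=1$, and $Z(x):=Z(1_x)$ if $n\geq2$, in which case $Z(x)$ is commutative.
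A 1-morphism is an object of a hom category, so $Z(f)$ is defined too.
Whiskering maps $Z(a)$ and $Z(b)$ to the center of $Z(f)$, and we write $wz\in Z(gf)$ for the composite of $w\in Z(g)$ and $z\in Z(f)$.
For $n\geq3$, taking mates gives isomorphisms
\begin{equation}\label{eq:Z}
Z(f)\cong Z(\eta_f)\cong Z(f^*)\quad\text{over }Z(a),
\qquad
Z(f)\cong Z(\eps_f)\cong Z(f^*)\quad\text{over }Z(b).
\end{equation}
\end{nota}

\begin{facts}
We use the following formal category theory.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1}
The enriched Yoneda lemma holds, and hom objects of functor categories are computed by the end formula \cite{Hin20,Hei24a,Hei24b}.
In particular, $F$ has a right adjoint if each presheaf $\fY(F-\to y)$ is representable, and a top-level morphism of a functor category is determined by its components.

\item\label{F2}
Let $\theta$ be a natural transformation whose components have right adjoints, and let $g$ be a 1-morphism with both adjoints.
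The naturality square at $g$ has two mates, formed with the right adjoints of $g$ or of the components.
Both are invertible: the first is the naturality square at $g^*$, and the second is the right adjoint of the naturality square at the left adjoint of $g$.

Hence, if $n\geq3$ and all 1-morphisms of $\fX$ have both adjoints, a morphism $\theta$ of $\cV_{n-1}$-valued presheaves on $\fX$ has a right adjoint as soon as its components do.
Indeed, the end formula presents composition with $\theta$ as a limit along right adjointable squares, and such limits have right adjoints computed termwise \cite[Cor.~4.7.4.18]{HA}.

\item\label{F3}
A monad $A$ on $\fY\in\cV_m$, $m\geq2$, has an Eilenberg--Moore object $\fY^A$ and a Kleisli object $\fY_A$, and
\[
\Hom(\fY_A\to\fZ)\simeq\Hom(\fY\to\fZ)^{-\circ A}.
\]
For monads on presheaves, both objects are formed pointwise \cite{RV16,Hei17}.
An essentially surjective left adjoint $J$ exhibits its target as the Kleisli object of its monad.
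This follows from the Barr--Beck--Lurie theorem \cite[Thm.~4.7.3.5]{HA}, since $-\circ J$ is a conservative right adjoint, and a simplicial functor which splits after $-\circ J$ is pointwise split.
In particular, $\fY_A$ is the full image of the free functor, and $\fY_A(Jy\to Jy')\simeq\fY(y\to Ay')$.
\end{enumerate}
\end{facts}

\subsection{Covers and completeness}
For $n\geq2$, a 1-morphism $f\colon a\to b$ is a \emph{cover} if $Z(b)\to Z(f)$ is injective.
For $n=1$, a cover is a split epimorphism.
A functor is \emph{dominant} if every object of its target is covered by an object of its image.

For $n\geq3$, a monad $(A,\mu,i)$ is \emph{rigid} (cf.~\cite{Dec23b}) if $\mu$ has a right adjoint and the two mates of the associativity square, the \emph{Frobenius maps}
\[
(\mu A)\circ(A\mu^*)\longrightarrow\mu^*\circ\mu\longleftarrow(A\mu)\circ(\mu^*A),
\]
are invertible.
Rigidity is preserved by functors and by passing to $\fX^\op$.
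The monad \emph{splits} if $A\simeq f^*f$ as monads for a cover $f$.

\begin{defn}\label{defn:unitary}
A \emph{unitary 1-category} is a finite semisimple $\Cs$-category, and is always called complete.
For $n\geq2$, a $\Cs$-$n$-category is \emph{unitary} if
\begin{itemize}
\item its hom categories are complete unitary $(n-1)$-categories,
\item it has finite direct sums, and every 1-morphism has a right adjoint, and
\item it has a \emph{generator}, i.e., an object which covers every object.
\end{itemize}
It is \emph{complete} if all Q-systems split ($n=2$), or all rigid monads split ($n\geq3$).
We write $\U_n$ for the $\Cs$-$(n+1)$-category of complete unitary $n$-categories, and $\U_0:=\Hilb$.
\end{defn}

Right adjoints are automatically left adjoints: apply $\dag$ to the unit and counit if $n=2$, and take their right adjoints if $n\geq3$.
This uses only the hom categories and the existence of right adjoints, as does the following lemma.

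\begin{lem}\label{lem:cover}
Let $n\geq2$.
A 1-morphism $f$ is a cover if and only if $\eps_f$ is.
Covers are closed under composition and preserved by functors.
The opposite of a (complete) unitary $n$-category is (complete) unitary.
\end{lem}
\begin{proof}
The first claim is \eqref{eq:Z} for $n\geq3$.
For $n=2$, both conditions say that $\eps_f\eps_f^\dag$ is invertible.
The second claim follows by induction, since functors preserve counits and $\eps_{gf}=\eps_g\circ(g\eps_fg^*)$.
Finally, if $f$ is a cover, then $f^*$ is a cover in $\fX^\op$ with the same monad.
\end{proof}

\section{Presheaves on a unitary \texorpdfstring{$n$}{n}-category}\label{sec:presheaves}

For a unitary $n$-category $\fX$, set $\cP(\fX):=\Hom(\fX^\op\to\U_{n-1})$, and write $\yo\colon\fX\to\cP(\fX)$ for the Yoneda embedding.

\begin{thm}\label{thm:presheaves}
Let $n\geq2$, and let $\fX$ be a unitary $n$-category with generator $a$.
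\begin{enumerate}[label=\textup{(\alph*)}]
\item $\U_{n-1}$ is a complete unitary $n$-category, generated by $\U_{n-2}$.
\item $\cP(\fX)$ is a complete unitary $n$-category, generated by $\yo a$.
The embedding $\yo$ is an equivalence if and only if $\fX$ is complete.
\item If $\fX_0\subset\fX$ is full, closed under direct sums, and contains $a$, then restriction $\Hom(\fX\to\fW)\to\Hom(\fX_0\to\fW)$ is an equivalence for all $\fW\in\U_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=2$.
Every object of $\fX$ splits a Q-system on $a$, so $\fX$, $\fX_0$, and the delooping of $\Omega_a$ have the same Q-system completion.
Restriction from a Q-system completion is an equivalence on functors to any complete target \cite[Thm.~B]{CP22}.
This gives (c), and identifies $\cP(\fX)$ with the finite unitary $\Omega_a$-module categories.
Every such module has a module trace \cite{Sch13,GMP}, and so comes from a Q-system \cite[Thm.~4.51]{CFH}.
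This gives (b), and (a) is the case $\Omega_a=\Hilb$.

Now let $n\geq3$, put $m:=n-1$ and $\one:=\U_{m-1}$, and assume the theorem below $n$.
We let $\cE$ denote either $\cP(\fX)$ or $\U_m$, and treat both at once.
For $\U_m$, the word `pointwise' may be ignored.

\step{Step 1:} \emph{Every 1-morphism of $\cE$ has a right adjoint.
The functor $\Hom(-\to\one)\colon\U_m^\op\to\U_m$ is an equivalence.
For $\fY\in\U_m$, evaluation at the unit object $\U_{m-2}\in\one$ is an equivalence $\Hom(\one\to\fY)\simeq\fY$.}

Functors in $\U_m$ have right adjoints by (b) and \ref{F1}, and then \ref{F2} gives the first claim.
Applying (b) to $\fY$ and $\fY^\op$ shows that the natural map from $\fY$ to its double dual is an equivalence, which gives the second.
For the third, writing $\fY=\Hom(\fY^\op\to\one)$ reduces us to $\fY=\one$.
The composite of the Yoneda equivalence $\one^\op\to\Hom(\one\to\one)$ with evaluation is the duality functor of $\U_{m-1}$.
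This is an equivalence by the second claim one level down, which is elementary for $\U_1$.

We write $\ket y\colon\one\to\fY$ for the functor corresponding to $y\in\fY$.

\step{Step 2:} \emph{If $A$ is a rigid monad on $\fY\in\U_m$, then $\fY_A$ is unitary and $\fY^A\in\U_m$.}

Let $J\dashv U$ be the Kleisli adjunction, with counit $e$.
The hom categories of $\fY_A$ are hom categories of $\fY$.
Every 1-morphism $Jy'\to Jy$ has the form $e_{Jy}J(g)$, so to obtain right adjoints it suffices to treat $e_{Jy}$.
Note that $Ue_{Jy}=\mu_y$.
Let $\delta\colon Jy\to JAy$ be the transpose of $\mu_y^*i_y$, and let $c\colon e_{Jy}\delta\Rightarrow1$ be the transpose of $\eps_{\mu_y}i_y$.
Then
\[
U\delta=\mu_{Ay}\,A(\mu_y^*)\,A(i_y),
\]
and the map $U\delta\Rightarrow\mu_y^*$ induced by $Uc$ is the first Frobenius map whiskered with $A(i_y)$.
It is invertible, so $Uc$ is the counit of an adjunction.
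As $\fY_A(Jy'\to-)\simeq\fY(y'\to U-)$, the 2-morphism $c$ has the universal property of a counit.
Direct sums and a generator are inherited through $J$.
Hence $\fY_A$ is unitary.

By Step 1, we may write $\fY=\Hom(\fZ\to\one)$ and $A=-\circ B$ for a rigid monad $B$ on $\fZ\in\U_m$.
Then $\fY^A\simeq\Hom(\fZ_B\to\one)=\cP(\fZ_B^\op)$, which lies in $\U_m$ by (b).

\step{Step 3:} \emph{If $\theta\colon F\to F'$ in $\cE$ is pointwise dominant and $A=\theta^*\theta$, then naturally in $G\in\cE$,}
\begin{equation}\label{eq:descent}
\cE(F'\to G)\simeq\cE(F\to G)^{-\circ A}.
\end{equation}
By \ref{F3}, the pointwise full image of $\theta$ is the Kleisli object $F_A$.
By (c) and the end formula, restriction from $F'$ to this image is an equivalence on maps to $G$.

\step{Step 4:} \emph{$\cE$ is unitary.}

Let $F\in\cP(\fX)$.
A generator $y\in F(a)$ determines $\theta\colon\yo a\to F$, and we claim that $\theta$ is pointwise dominant.
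Given $w\in F(x)$, choose a cover $f\colon a\to x$.
By Lemma \ref{lem:cover}, we have covers
\[
\theta_x(f^*)=F(f^*)y\longrightarrow F(f^*)F(f)w\longrightarrow w .
\]
The monad $A=\theta^*\theta$ lies in $\Omega_a$, so its multiplication has a right adjoint.
Its associativity square is obtained by applying $\theta_a^*$ to the naturality square of the counit of $\theta_a\dashv\theta_a^*$ at a 1-morphism of $F(a)$.
So $A$ is rigid by \ref{F2}.
Now \eqref{eq:descent} and Step 2 give $\cE(F\to G)\simeq G(a)^{G(A)}\in\U_m$.
For $F\in\U_m$, the same argument applies to $\theta=\ket y\colon\one\to F$, using Step 1 in place of the Yoneda lemma.

Direct sums are pointwise products, and adjoints exist by Step 1.
A pointwise dominant morphism is a cover, since an element of $Z(F)$ which vanishes on its image has all components zero.
So $\yo a$, respectively $\one$, is a generator.

\step{Step 5:} \emph{$\cE$ is complete.}

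Let $A$ be a rigid monad on $F\in\cE$.
By Step 2, $F_A$ takes values in unitary $m$-categories.
By (b) and (c), $\cP$ is an enriched reflection of unitary $m$-categories onto $\U_m$.
Apply it pointwise to the Kleisli adjunction $F\rightleftarrows F_A$.
We obtain an adjunction in $\cE$ with monad $A$ whose left adjoint is pointwise dominant, and hence a cover.

\step{Step 6:} \emph{The remaining claims.}

Suppose that $\fX$ is complete, and take $F$ and $A$ as in Step 4.
Split $A$ by a cover $f\colon a\to b$ in $\fX$.
Then $\yo f$ is pointwise dominant, since $ff^*g$ covers $g$.
By \eqref{eq:descent}, $F$ and $\yo b$ corepresent the same functor, so $F\simeq\yo b$.
Conversely, if $\yo$ is an equivalence, then $\fX$ is complete by Step 5.
This proves (a) and (b).

For (c), writing $\fW=\Hom(\fW^\op\to\U_m)$ and passing to opposites reduces us to showing that $\cP(\fX)\to\cP(\fX_0)$ is an equivalence.
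Restriction takes the morphism $\theta\colon\yo a\to F$ of Step 4 to a pointwise dominant morphism with the same monad.
So it is fully faithful by \eqref{eq:descent}.
Any $F_0\in\cP(\fX_0)$ similarly determines a rigid monad on $a$.
Split this monad in $\cP(\fX)$ as in Step 5.
By \eqref{eq:descent}, the splitting restricts to $F_0$.
\end{proof}

Call a cell $x$ \emph{simple} if $Z(x)=\mathbb C$.

\begin{cor}\label{cor:simple}
If $\fX\in\U_n$ and $n\geq2$, every $x\in\fX$ is a direct sum of simple objects, indexed by the minimal projections $p\in Z(x)$.
\end{cor}
\begin{proof}
By induction, every object of $\fX(w\to x)$ is a sum of simples.
On each simple, exactly one $p$ acts as $1$, and there are no nonzero morphisms between simples with different $p$.
This splits $\yo x$ into nonzero presheaves indexed by the $p$.
They are representable, and they are simple by counting dimensions.
\end{proof}

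A nonzero 1-morphism to a simple object is a cover.
So for simples, being joined by a nonzero 1-morphism is an equivalence relation.
Its classes are the \emph{components} of $\fX$, and there are finitely many because $\fX$ has a generator.
As in \cite{FHPW}, an \emph{orthonormal basis} $\pi_0\fX$ is a choice of one simple in each component.
The components are the simple summands of the object $\fX\in\U_n$.

\section{The higher Hilbert space toolbox}\label{sec:toolbox}

Throughout this section, $\fX\in\U_n$ with $n\geq2$.

\subsection{Calibrations}\label{sec:cal}

\begin{defn}
A \emph{calibration} of $f\colon a\to b$ is a faithful positive $Z(a)$-linear map $L_f\colon Z(f)\to Z(a)$.
Its \emph{twist} by a positive invertible central $s\in Z(f)$ is $L_f(s\,\cdot)$.
The \emph{trivial} calibration of an equivalence is the inverse of $Z(a)\to Z(f)$.
\end{defn}

For $n\geq3$, the algebra $Z(f)$ is commutative.
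So any two calibrations differ by a unique twist, and a calibration of $f$ amounts to one of each simple summand.

\begin{prop}\label{prop:cal}
To each calibrated $f\colon a\to b$ one can assign a faithful positive $Z(b)$-linear map $R_f\colon Z(f)\to Z(b)$ and a calibration of $f^*$, written $f^\dag$.
One can also calibrate composites of calibrated 1-morphisms, and their images under functors.
These constructions have the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item\label{C1}
Composition is associative and preserved by functors.
Images are compatible with composites and equivalences of functors.
Functors preserve trivial calibrations, and composing with one is transport of structure.
For a functor $M$ of two variables, $M(f,1)M(1,g)$ and $M(1,g)M(f,1)$ have the same calibration.
\item\label{C2}
We have $L_{F(f)}F=FL_f$ and $R_{F(f)}F=FR_f$ on $Z(f)$, and
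\[
L_{gf}(wz)=L_f\big(L_g(w)\cdot z\big),\qquad R_{gf}(wz)=R_g\big(w\cdot R_f(z)\big).
\]
\item\label{C3}
All constructions commute with direct sums of objects and of 1-morphisms.
Twisting $f$ by $s$ twists its composites and images by the images of $s$, and twists $R_f$ by $s^{(-1)^{n-1}}$.
\item\label{C4}
We have $(gf)^\dag=f^\dag g^\dag$, $F(f^\dag)=F(f)^\dag$, $L_{f^\dag}(1)=R_f(1)$, and $R_{f^\dag}(1)=L_f(1)$.
\item\label{C5}
Viewed in $\fX^\op$, $f$ has a calibration with $L_f$ and $R_f$ exchanged, compatibly with composition and functors.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $n$.
We first identify calibrations with adjunctions in a bicategory $\cB(\fX)$, which has a contravariant operation $\dag$ on 2-cells and a class of \emph{trivial} invertible 2-cells.

\step{The case $n=2$.}
Take $\cB(\fX):=\fX$, with the unitaries as trivial 2-cells.
An adjunction gives
\[
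L_f(z):=\eta_f^\dag\circ(1_{f^*}z)\circ\eta_f,\qquad R_f(z):=\eps_f\circ(z1_{f^*})\circ\eps_f^\dag .
\]
Two adjunctions differ by a unique isomorphism of right adjoints, and they give the same $L_f$ exactly when it is unitary.
Every calibration occurs: start from a tracial $L_f$, and compose $\eta_f$ with a positive invertible element of $\End(f)$ and $\eps_f$ with its inverse.

\step{The case $n\geq3$.}
Let $\cB(\fX)$ have the objects and 1-morphisms of $\fX$.
Its 2-cells are the equivalence classes of calibrated 2-morphisms, i.e., of calibrated 1-morphisms in the hom categories.
Its trivial 2-cells are the trivially calibrated equivalences.
By \ref{C1} for $n-1$, this is a bicategory with trivial constraint cells; the interchange law is the statement about two variables.
For the same reason, functors of one or two variables induce pseudofunctors with trivial constraint cells.
By \ref{C4} for $n-1$, the operation $\dag$ reverses vertical composition and commutes with whiskering and functors.

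Choose an adjunction $f\dashv f^*$ in $\fX$, and calibrate $\eta_f$ and $\eps_f$ arbitrarily.
The zigzag $(\eps_ff)\circ(f\eta_f)$ is a twist of the trivial calibration of $1_f$.
By \eqref{eq:Z} and \ref{C3}, a unique twist of $\eps_f$ makes it trivial.
The other zigzag is then an invertible idempotent in $\cB(\fX)$, so it is also the identity.
Thus we have an adjunction in $\cB(\fX)$.
Using \eqref{eq:Z}, set
\[
L_f:=L_{\eta_f},\qquad R_f:=R_{\eps_f}.
\]
Every calibration of $f$ occurs, since that of $\eta_f$ was arbitrary.
Two adjunctions in $\cB(\fX)$ differ by an invertible 2-cell, which is a twist of a trivial one, and this twist changes $L_f$ by the corresponding element of $Z(f)$.

\step{The properties.}
In both cases, calibrations of $f$ are adjunctions in $\cB(\fX)$ up to trivial 2-cells.
Define composites by composing adjunctions, images by applying pseudofunctors, and $f^\dag$ by the adjunction with unit $\eps_f^\dag$ and counit $\eta_f^\dag$.
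Then \ref{C1} consists of the standard properties of adjunctions in bicategories.
In particular, both factorizations of $M(f,g)$ are images of the same adjunction in the product bicategory.

Property \ref{C2} is read off from
\begin{equation}\label{eq:units}
\eta_{gf}=(f^*\eta_gf)\circ\eta_f,\qquad\eps_{gf}=\eps_g\circ(g\eps_fg^*),
\end{equation}
directly for $n=2$, and by \ref{C2} for $n-1$ otherwise.
Direct sums of 1-morphisms are biproducts in $\cB(\fX)$, with inclusions and projections exchanged by $\dag$.
So adjunctions can be added, which gives additivity in \ref{C3}.
A twist composes $\eta_f$ with an automorphism of $f$ in $\cB(\fX)$ and $\eps_f$ with its inverse, so it commutes with composites and images.
For $n=2$, it twists $R_f$ by $s^{-1}$.
For $n\geq3$, it twists $\eps_f$ by $s^{-1}$, and the exponent in \ref{C3} follows by induction.

The first two formulas in \ref{C4} follow by applying $\dag$ to adjunctions.
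The others are immediate for $n=2$.
For $n\geq3$, we have $L_{f^\dag}(1)=L_{\eps_f^\dag}(1)=R_{\eps_f}(1)=R_f(1)$, and similarly for $R$.
Finally, $\cB(\fX^\op)=\cB(\fX)^\op$, where $(\eps_f^\dag,\eta_f^\dag)$ is an adjunction for $f$.
This gives \ref{C5}, directly for $n=2$, and by applying the last computation to each simple summand for $n\geq3$.
\end{proof}

\subsection{Partial traces}
Let $f\colon a\to b$ and $g\colon b\to c$.
If $g$ is calibrated, we define $L_g^f\colon Z(gf)\to Z(f)$ as follows.
For $n=2$, it is the partial trace closing the $g$ strand.
For $n\geq3$, it is $L_{\eta_gf}$, where $Z(gf)\cong Z(\eta_gf)$ by taking mates.
Dually, if $f$ is calibrated, $g\eps_f$ defines $R_f^g\colon Z(gf)\to Z(g)$.

\begin{lem}\label{lem:partial}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $f,g$ are calibrated, then $L_{gf}=L_fL_g^f$ and $R_{gf}=R_gR_f^g$.
\item Let $F$ be a functor on $\fX$, and let $h\colon y\to F(b)$ have transpose $h'$ under the left adjoint of $F$.
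Then transposition identifies $L_{F(g)}^h$ with $L_g^{h'}$.
Dually, if $k\colon F(b)\to y$ has transpose $k'$ under the right adjoint, it identifies $R_{F(f)}^k$ with $R_f^{k'}$.
\item \textup{(Fubini)} If $f,g$ are calibrated, then $R_fL_g^f=L_gR_f^g$ as maps $Z(gf)\to Z(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:units} and \ref{C2}.
For (2), transposition intertwines the functors $u\mapsto F(u)h$ and $u\mapsto uh'$ on $\Omega_b$.
So it carries $F(\eta_g)h$ to $\eta_gh'$, with its calibration when $n\geq3$.
The dual statement is proved in the same way.

For $n=2$, part (3) is the interchange law.
For $n\geq3$, taking mates identifies $Z(gf)$ with $Z(\eta_g\circ\eps_f)$, where $\eta_g\circ\eps_f\colon ff^*\Rightarrow1_b\Rightarrow g^*g$ is a composite in $\Omega_b$.
Apply (2) to the functor $(-)f$ on $\Omega_b$ and to $h=1_f$, whose transpose is $\eps_f$.
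This gives $L_g^f=L_{\eta_g}^{\eps_f}$.
Dually, $R_f^g=R_{\eps_f}^{\eta_g}$.
So (3) is the Fubini identity for $\eta_g\circ\eps_f$, which holds by induction.
\end{proof}

\subsection{Spherical weights}

\begin{defn}\label{defn:Hilb}
A \emph{weighted object} is an object $x$ with a faithful positive functional $\Psi_x$ on $Z(x)$, and $d_x:=\Psi_x(1)$.
A calibrated 1-morphism $f\colon a\to b$ between weighted objects is \emph{spherical} if $\Psi_aL_f=\Psi_bR_f$.
We then call this functional $\Psi_f$.

A \emph{spherical weight} on $\fX$ is a maximal collection of weighted objects, called \emph{admissible}, in which every object occurs and between which every 1-morphism has a spherical calibration.
An \emph{$(n+1)$-Hilbert space} is an object of $\U_n$ with a spherical weight.
For $n=1$, a spherical weight means a faithful positive trace, as in \cite{Bae97}.
\end{defn}

For spherical $f$, the weight $\Psi_f$ determines the calibration.
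An equivalence between weighted objects is \emph{isometric} if it preserves their weights.
An equivalence between $(n+1)$-Hilbert spaces is \emph{isometric} if it preserves admissibility.

\begin{lem}\label{lem:compose}
Composites of spherical 1-morphisms are spherical, and $\Psi_{gf}=\Psi_fL_g^f$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:partial},
\[
\Psi_aL_{gf}=\Psi_aL_fL_g^f=\Psi_bR_fL_g^f=\Psi_bL_gR_f^g=\Psi_cR_gR_f^g=\Psi_cR_{gf}.\qedhere
\]
\end{proof}

For a simple calibrated $f$ between simple objects, define positive numbers
\[
\ell(f):=L_f(1),\qquad r(f):=R_f(1),\qquad \kappa(f):=\ell(f)\,r(f)^{(-1)^n}.
\]
By \ref{C3}, $\kappa(f)$ does not depend on the calibration.
For $n=2$, it is the Jones index.
The next lemma, which compares $\kappa$ at adjacent levels, is the key to Theorem \ref{thm:B}.

\begin{lem}\label{lem:index}
Let $n\geq3$, and let $a,b$, $f,g\colon a\to b$, and $\alpha\colon f\Rightarrow g$ all be simple.
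Then
\[
\kappa(g)=\kappa(f)\quad\text{if $n$ is odd},\qquad\qquad
\kappa(g)=\kappa(\alpha)^2\kappa(f)\quad\text{if $n$ is even}.
\]
\end{lem}
\begin{proof}
Calibrate $f,g,\alpha$, and let $\alpha^t\colon g^*\Rightarrow f^*$ be the mate of $\alpha$ in $\cB(\fX)$.
Then
\[
(\alpha^tg)\circ\eta_g=(f^*\alpha)\circ\eta_f,\qquad
\eps_f\circ(f\alpha^t)=\eps_g\circ(\alpha g^*).
\]
Apply $L(1)$ to the first equation and $R(1)$ to the second.
By \ref{C2},
\begin{equation}\label{eq:two}
\ell(\alpha^t)\ell(g)=\ell(\alpha)\ell(f),\qquad r(\alpha^t)r(f)=r(\alpha)r(g).
\end{equation}
Taking right adjoints is an equivalence $\fX(a\to b)\simeq\fX(b\to a)^\op$ which sends $\alpha$ to $\alpha^t$.
By \ref{C5}, some calibration of $\alpha^t$ therefore has the numbers $\ell,r$ of $\alpha$ exchanged.
Hence $\kappa(\alpha^t)=\kappa(\alpha)^{(-1)^{n-1}}$.
Now multiply the two equations in \eqref{eq:two} if $n$ is odd, and divide them if $n$ is even.
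\end{proof}

\begin{thm}\label{thm:weights}
Let $\fX\in\U_n$ with $n\geq2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $n$ is even, every 1-morphism between weighted objects has a unique spherical calibration.
So there is one spherical weight, and all weighted objects are admissible.
\item If $n$ is odd, spherical weights exist and are unique up to one positive scalar per component.
Each object has one admissible weight, and all calibrations are spherical.
\item For admissible $a,b$, the pairs $(f,\Psi_f)$ with $f$ spherical make $\fX(a\to b)$ an $n$-Hilbert space.
The adjoint $f^\dag$ of a spherical $f$ is spherical, and $d_{f^\dag}=d_f$.
\end{enumerate}
\end{thm}
\begin{proof}
For $n=2$, this is the known correspondence between weights and spherical unitary duals \cite{Pen20}, \cite[Rem.~4.6 and Prop.~4.9]{CFH}.
Let $n\geq3$.
By Corollary \ref{cor:simple} and \ref{C3}, sphericality can be tested on simple 1-morphisms between simple objects, where it reads $d_a\ell(f)=d_br(f)$.

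\step{(1)} Twisting by $s$ multiplies $\ell/r$ by $s^2$.
So there is a unique spherical calibration, and it satisfies
\begin{equation}\label{eq:df}
d_f^2=d_ad_b\,\kappa(f).
\end{equation}

\step{(2)} Here sphericality reads $\kappa(f)=d_b/d_a$, whatever the calibration.
Given simple $f\colon a\to b$ and $g\colon b\to c$, weight the three objects by $1$, $\kappa(f)$, and $\kappa(g)\kappa(f)$.
Lemma \ref{lem:compose} shows that $\kappa(h)=\kappa(g)\kappa(f)$ for every simple summand $h$ of $gf\neq0$.
Thus the values of $\kappa$ on $\Omega_a$ are closed under multiplication.
By Lemma \ref{lem:index}, there are only finitely many such values, so they all equal $1$.
It follows that $\kappa(f)\kappa(g)=1$ for all simple $f\colon a\to b$ and $g\colon b\to a$.
So $\kappa(f)$ depends only on $(a,b)$, and it is multiplicative.
The equations $d_b/d_a=\kappa(f)$ therefore have exactly one ray of positive solutions on each component.
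A collection as in Definition \ref{defn:Hilb} must assign such a solution to the simple summands of its objects, which proves (2).

\step{(3)} If $n$ is odd, the $\Psi_f$ run through all weights on $Z(f)$, as required by (1) for $n-1$.
If $n$ is even, then \eqref{eq:df} and Lemma \ref{lem:index} give $d_g/d_f=\kappa(\alpha)$ for every simple $\alpha\colon f\Rightarrow g$ between simples, as required by (2) for $n-1$.
The claims about $f^\dag$ follow from \ref{C4}.
\end{proof}

From now on, objects of higher Hilbert spaces carry admissible weights and 1-morphisms carry spherical calibrations.
By \ref{C5}, $\fX^\op$ is again an $(n+1)$-Hilbert space, with the same weights on objects and on 1-morphisms.
Note that for even $n$, every equivalence preserves admissibility.
So in the isometry statements below, we always specify what happens to the weight of each object.

\subsection{Unitary adjunction}

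\begin{prop}\label{prop:mates}
Let $n\geq3$, and let $f\colon a\to b$, $g,g'\colon x\to a$, and $h\colon x\to b$ be spherical.
Write $\eta,\eps$ for the calibrated unit and counit of $f$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\alpha\colon g\Rightarrow g'$ is spherical, so is $f\alpha\colon fg\Rightarrow fg'$.
\item The 2-morphism $\eta g\colon g\Rightarrow f^\dag fg$ is spherical.
\item If $\beta\colon fg\Rightarrow h$ is spherical, so is its mate $\beta':=(f^\dag\beta)\circ(\eta g)$, and $\Psi_{\beta'}=\Psi_\beta$.
Thus taking mates is an isometric equivalence $\fX(fg\Rightarrow h)\cong^\dag\fX(g\Rightarrow f^\dag h)$.
\end{enumerate}
The corresponding statements hold for whiskering on the other side.
\end{prop}
\begin{proof}
We identify the algebras $Z$ of mates throughout.
We have $\Psi_{fg}=\Psi_gL_{\eta g}$ by Lemma \ref{lem:compose}.
So for every calibrated $\beta\colon fg\Rightarrow h$, property \ref{C2} gives
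\begin{equation}\label{eq:left}
\Psi_gL_{\beta'}=\Psi_{fg}L_\beta .
\end{equation}

\step{(1)} The mate of $f\alpha$ is $(\eta g')\circ\alpha$, by interchange in $\cB(\fX)$.
Hence
\[
\Psi_{fg}L_{f\alpha}
=\Psi_gL_\alpha L_{\eta g'}^\alpha
=\Psi_{g'}R_\alpha L_{\eta g'}^\alpha
=\Psi_{g'}L_{\eta g'}R_\alpha^{\eta g'}
=\Psi_{fg'}R_{f\alpha}.
\]
The steps use \eqref{eq:left}, sphericality of $\alpha$, Fubini, and Lemma \ref{lem:partial}(2) for the functor $f(-)$ with $k=1_{fg'}$.

\step{(2)} The unit of $f^\dag$ is $\eps^\dag$.
Apply \ref{C4} to the restriction of $\eps fg$ to each simple summand of its source.
This identifies $L_{f^\dag}^{fg}$ with $R_{\eps fg}$, so $\Psi_{f^\dag fg}=\Psi_{fg}R_{\eps fg}$.
Lemma \ref{lem:partial}(2) with $k=\eps fg$ gives $R_{\eta g}=R_{f\eta g}^{\eps fg}$.
By the zigzag identity in $\cB(\fX)$,
\[
\Psi_{f^\dag fg}R_{\eta g}=\Psi_{fg}R_{(\eps fg)\circ(f\eta g)}=\Psi_{fg}=\Psi_gL_{\eta g}.
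\]

\step{(3)} The mate is spherical by (1), (2), and Lemma \ref{lem:compose}, and \eqref{eq:left} gives $\Psi_{\beta'}=\Psi_\beta$.

For whiskering on the other side, apply these statements to $\fX^\op$.
\end{proof}

For $n=2$, mates are unitary by \cite[\S3]{FHPW}.
This completes the proof of Theorem \ref{thm:B}.

\section{Higher Hilbert spaces are self-enriched}

\subsection{Operators}
By Theorem \ref{thm:presheaves}, $\U_n$ is a connected complete unitary $(n+1)$-category.
Write $\one:=\U_{n-1}\in\U_n$.
By Theorem \ref{thm:weights}, $\U_n$ has a unique spherical weight for which $\one$ with $d_\one=1$ is admissible.
We call the resulting $(n+2)$-Hilbert space $(n+1)\Hilb$.

\begin{thm}\label{thm:self}
For $n\geq1$ and $\fX\in\U_n$, the equivalence $\Hom(\one\to\fX)\simeq\fX$ induces a bijection from the admissible weights on the object $\fX$ of $(n+1)\Hilb$ to the spherical weights on the category $\fX$.
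\end{thm}
\begin{proof}
The map is defined by Theorem \ref{thm:weights}(3).
If $n$ is even, both sets are singletons.
If $n$ is odd, we may assume that $\fX$ is connected.
The weight on the object $\fX$ is then an arbitrary positive number $D$.
By \eqref{eq:df}, which also holds in $\U_1$, a simple $x$ receives the weight $d_x=(D\,\kappa(\ket x))^{1/2}$.
As $D$ varies, we obtain each spherical weight exactly once.
\end{proof}

Thus the objects of $(n+1)\Hilb$ are the $(n+1)$-Hilbert spaces.
We write $D(\fX)$ for the total weight $\Psi_\fX(1)$ of the object $\fX$.
The object $\one$ is $n\Hilb$, since its identity functor has weight $1$.

For the rest of this section, $n\geq2$.
An \emph{operator} $F\colon\fX\to\fY$ is a spherical 1-morphism of $(n+1)\Hilb$.
Operators are the admissible objects of the $(n+1)$-Hilbert space $\Hom(\fX\to\fY)$.
A weighted object $x\in\fX$ is the same as an operator $\ket x\colon\one\to\fX$, so $F$ acts on weighted objects by $\ket{F(x)}:=F\ket x$.
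By Proposition \ref{prop:mates}, operators preserve spherical 1-morphisms, and $F^\dag$ is a \emph{unitary adjoint}:
\begin{equation}\label{eq:adjoint}
\fY(F(x)\to y)\cong^\dag\fX(x\to F^\dag(y)).
\end{equation}

\subsection{Orthonormal bases and the Unitary Yoneda Lemma}

\begin{lem}\label{lem:bra}
The operator $\bra x:=\ket x^\dag\colon\fX\to n\Hilb$ has underlying functor $\fX(x\to-)$.
It sends each weighted object $y$ to the $n$-Hilbert space $\fX(x\to y)$.
Under $Z(\bra x)\cong Z(x)$, we have $\Psi_{\bra x}=\Psi_x$.
\end{lem}
\begin{proof}
The right adjoint of $\ket x$ is $\fX(x\to-)$.
By Theorem \ref{thm:self}, an object $\fZ$ of $n\Hilb$ is isometric to the hom category from the unit object to $\fZ$.
So \eqref{eq:adjoint} for $F=\ket x$ gives the second claim.
The third is the equality $d_{f^\dag}=d_f$ for the simple summands of $\ket x$.
\end{proof}

\begin{thm}\label{thm:ONB}
For an operator $F\colon\fX\to\fY$, an element $z\in Z(F)$, and any orthonormal basis,
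\begin{equation}\label{eq:ONB}
\Psi_F(z)=\sum_{b\in\pi_0\fX}\frac{d_b}{D(\Omega_b)}\Psi_{F(b)}(z_b),
\qquad
D(\fX)=\sum_{b\in\pi_0\fX}\frac{d_b^2}{D(\Omega_b)}.
\end{equation}
If $\fX$ is connected, then for all $x,y\in\fX$ we have the Parseval identity
\begin{equation}\label{eq:parseval}
D\big(\fX(x\to y)\big)=\frac{d_xd_y}{D(\fX)} .
\end{equation}
\end{thm}
\begin{proof}
By additivity, we may assume that $\fX$ is connected, so that $Z(\fX)=\mathbb C$.
Sphericality of $\ket y$ gives $R_{\ket y}(1)=d_y/D(\fX)$.
By \ref{C2},
\[
\Psi_{F(y)}(z_y)=\Psi_\fY R_F\big(z\cdot R_{\ket y}(1)\big)=\frac{d_y}{D(\fX)}\Psi_F(z).
\]
Taking $F=\bra x$ and $z=1$ gives \eqref{eq:parseval}, by Lemma \ref{lem:bra}.
Taking $x=y=b$ in \eqref{eq:parseval} gives $D(\fX)=d_b^2/D(\Omega_b)$.
Substituting this above, with $y=b$, gives the formula for $\Psi_F$.
\end{proof}

For a 2-Hilbert space, \eqref{eq:df} gives $D=\sum_bd_b^2$, which starts the recursion.
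Formula \eqref{eq:ONB} also shows that an operator is determined by its underlying functor and its effect on weights.

\begin{thm}[Unitary Yoneda]\label{thm:yoneda}
Let $\fX$ be an $(n+1)$-Hilbert space.
For each weighted object $x$, there is a unique operator $\yo x\colon\fX^\op\to n\Hilb$ with underlying functor $\fX(-\to x)$ which sends each $w$ to the $n$-Hilbert space $\fX(w\to x)$.
The functor $\yo\colon\fX\to\Hom(\fX^\op\to n\Hilb)$ is an equivalence, and
\[
\Psi_{\yo x}(\yo z)=\Psi_x(z)\qquad\qquad\forall\,z\in Z(x).
\]
Every operator $\fX^\op\to n\Hilb$ is isometrically equivalent to some $\yo x$.
\end{thm}
\begin{proof}
Lemma \ref{lem:bra} for $\fX^\op$ gives the operator and its weight, and \eqref{eq:ONB} gives uniqueness.
The functor is an equivalence by Theorem \ref{thm:presheaves}(b).
It carries the spherical weight of $\fX$ into that of the target, and hence onto it by maximality.
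This proves the last claim.
\end{proof}

By Theorem \ref{thm:presheaves}(b), completeness of $\fX$ is also necessary for $\yo$ to be an equivalence.

\begin{cor}\label{cor:morita}
For a unitary 2-category $\fY\in\U_2$, we have $D(\fY)=\sum_{b\in\pi_0\fY}\FPdim(\Omega_b)^{-1}$.
If $\fX\in\U_3$ is connected and $x,y\in\fX$, then
\[
D\big(\fX(x\to y)\big)^2=D(\Omega_x)\,D(\Omega_y).
\]
\end{cor}
\begin{proof}
By \eqref{eq:df}, $D(\Omega_b)=d_b^2\FPdim(\Omega_b)$ for simple $b\in\fY$.
Now apply \eqref{eq:ONB} and \eqref{eq:parseval}.
\end{proof}

Here $D(\fY)$ is the global dimension of \cite{DR18}.
For simple $x,y$, the corollary relates a unitary fusion 2-category, an indecomposable module 2-category, and the Morita dual.
For $G$-graded 2-Hilbert spaces acting on $2\Hilb$, it reads $1=|G|\cdot|G|^{-1}$.

\subsection{The folding trick}
A \emph{unitary Deligne product} $\fY\boxtimes\fZ$ of $(n+1)$-Hilbert spaces is an $(n+1)$-Hilbert space with a functor $(y,z)\mapsto y\boxtimes z$ from $\fY\otimes\fZ$ such that
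\begin{itemize}
\item restriction $\Hom(\fY\boxtimes\fZ\to\fW)\to\Hom(\fY\otimes\fZ\to\fW)$ is an equivalence for all $\fW\in\U_n$, and
\item $Z(y\boxtimes z)=Z(y)\otimes Z(z)$, and the product weights $\Psi_y\otimes\Psi_z$ are admissible.
\end{itemize}

\begin{thm}[Folding trick]\label{thm:folding}
The functor $(y,x)\mapsto\ket y\bra x$ exhibits $\Hom(\fX\to\fY)$ as a unitary Deligne product $\fY\boxtimes\fX^\op$, and $\Psi_{\ket y\bra x}=\Psi_y\otimes\Psi_x$.
Unitary Deligne products are unique up to isometric equivalence.
\end{thm}
\begin{proof}
Write $j$ for this functor.
Taking mates shows that morphisms $\ket y\bra x\Rightarrow G$ form the category $\fY(y\to G(x))$.
Hence the composite
\[
\Hom(\fX\to\fY)\xrightarrow{\ \yo\ }\cP\big(\Hom(\fX\to\fY)\big)\xrightarrow{\ -\circ j^\op\ }\Hom(\fY^\op\otimes\fX\to\one)
\]
sends $G$ to $\fY(-\to G-)$.
Both this composite and its first arrow are equivalences by Theorem \ref{thm:presheaves}(b).
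So $j^\op$ is universal for functors to $\one$, and therefore for functors to any $\fW=\Hom(\fW^\op\to\one)$.
Taking opposites gives the universal property of $j$.

Next, we claim that $Z(g)\otimes Z(f)\to Z(gf)$ is an isomorphism for 1-morphisms of $\U_n$ composed through $\one$.
This is elementary in $\U_1$.
In general, $Z(gf)\cong Z(\eta_g\circ\eps_f)$, and this composite passes through the unit object of $\Hom(\one\to\one)=\U_{n-1}$.
So the claim follows by induction.
Since $L_{\ket y}=\Psi_y$, property \ref{C2} and Lemma \ref{lem:bra} give $\Psi_{\ket y\bra x}=\Psi_y\otimes\Psi_x$.

Every nonzero $G$ receives a nonzero morphism from some $\ket y\bra x$.
So these objects meet every component, and their weights determine the spherical weight by Theorem \ref{thm:weights}.
Together with the universal property, this gives uniqueness.
\end{proof}

\subsection{\texorpdfstring{$3\Hilb$}{3Hilb} is a 4-Hilbert space}
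We now compare our structures with those of \cite{CFH,FHPW}.
Every 3-Hilbert space in their sense consists of the unitary module categories with traces over an $\Hs$-multifusion category \cite[Thm.~B]{CFH}.
Its underlying $\Cs$-2-category lies in $\U_2$, and every object of $\U_2$ arises in this way.
Rescaling module traces realizes every weight on every object, and the unitary adjoint functor $\vee$ consists of the spherical calibrations.
So their 3-Hilbert spaces are those of Definition \ref{defn:Hilb}, with the weighted objects taken as objects.

\begin{thm}\label{thm:conj}
The $\dag,\vee$-preserving functors between 3-Hilbert spaces are exactly the operators.
Under this identification, the weights $\Psi^{\Hom}$ and the unitary 2-adjoints of \cite{FHPW} are those of the 4-Hilbert space $3\Hilb$ of Theorem \ref{thm:self}.
\end{thm}
\begin{proof}
An operator assigns weights to the images of objects and preserves spherical calibrations, so it preserves $\vee$.
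Conversely, let $F$ preserve $\dag$ and $\vee$, and choose any calibration of its underlying functor.
This calibration is spherical, since $\U_2$ is a 3-category.
It assigns a second weight $\Psi'_{F(x)}$ to each $F(x)$.
Write $\Psi_{F(x)}=\Psi'_{F(x)}(s_x\,\cdot)$.
For spherical $u\colon x\to y$, the calibration of $F(u)$ is spherical for both pairs of weights.
Hence $s_x$ and $s_y$ have the same image in $\End(F(u))$.
So $s$ is a modification, i.e., an element of $Z(F)$, and twisting by $s$ gives an operator inducing the original weights.
This operator is unique by \eqref{eq:ONB}.

For $n=2$, formula \eqref{eq:ONB} is the definition of $\Psi^{\Hom}$ in \cite[\S5.1]{FHPW}.
Equation \eqref{eq:adjoint} is the defining property of the unitary 2-adjoint, which is unique up to isometric equivalence \cite[\S4.3]{FHPW}.
\end{proof}

This completes the proof of Theorem \ref{thm:C}.
Finally, \cite{FHPW} asks for completeness in an isometric sense, whereas our definition of completeness does not mention weights.
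We show that the isometric version is automatic.
For direct sums this is immediate: the inclusion $x\to x\oplus y$ with $L=\id$ is spherical for $\Psi_x$ and $\Psi_x\oplus\Psi_y$.
For monads, we categorify the Frobenius and standardness axioms.

\begin{defn}
An \emph{$\Hs$-monad} in a 4-Hilbert space is a rigid monad $(A,\mu,i)$ on an object $a$, with a calibration of $A$, such that for the spherical adjoints $\mu^\dag$ and $i^\dag$ in $\Omega_a$,
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} the Frobenius maps are unitary, and
\item\label{H2} the pairing $i^\dag\circ\mu$ induces an isometric equivalence $A\simeq A^\dag$.
\end{enumerate}
\end{defn}

\begin{prop}
Every $\Hs$-monad in a 4-Hilbert space is isometrically equivalent, as a monad, to $f^\dag f$ for a calibrated cover $f$.
\end{prop}
\begin{proof}
Split the underlying monad as $f^*f$, so that $i=\eta_f$ and $\mu=f^*\eps_ff$.
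Calibrate $f$ so that $\Psi_f$ is the given weight $\Psi_i$, under \eqref{eq:Z}.
The composite calibration of $f^\dag f$ satisfies \ref{H1}, because the spherical adjoint of $\mu$ is whiskered from that of $\eps_f$ by Proposition \ref{prop:mates}(1), so that the Frobenius maps are interchangers.
It satisfies \ref{H2}, because the pairing is the counit for $(f^\dag f)^\dag=f^\dag f$.
By Proposition \ref{prop:mates}(2), it gives $i$ the weight $\Psi_f$.

The given calibration is the twist of this one by some $s\in Z(A)$, and we must show that $s=1$.
Twisting changes $\Psi_i$ by $s^{1/2}$, so $s$ acts as $1$ on $i$.
It changes the spherical calibration of $\mu$ by $t^{1/2}$, where
\[
t:=s\cdot(ss)^{-1}\in\End(\mu).
\]
Here $s$ acts at the target of $\mu$, and $ss\in Z(AA)$ acts at its source.
The first Frobenius maps for the two calibrations differ by positive operators induced by $t$ on their source and target.
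Both maps are unitary, so they are equal by uniqueness of polar decomposition.
This says that $t$ is a left module map: $t\circ(\mu A)=\mu\circ(At)$.
Precompose with $AiA$.
The left side becomes $t$, and the right side becomes $1$ because $s$ acts as $1$ on $i$.
So $t=1$.

It follows that $ss$ acts as $1$ on $i^\dag\circ\mu$.
So the equivalence $A\simeq A^*$ carries $s$ to the inverse of its mate.
By \ref{H2} for both calibrations, it also carries $s$ to its mate.
Thus $s^2=1$, and $s=1$ by positivity.
\end{proof}

\end{document}
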